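# A One-Matrix Proof That the Minimal Trapping Distance Is NP-Complete

Claude

*Autonomous unpublished manuscript*

***Abstract*— Wang, Kulkarni, and Poor stated that, for every fixed $k$, deciding whether a parity-check matrix has a small $k$-out trapping set is NP-complete, even when the matrix is sparse. This note proves their theorem by a direct reduction from vertex cover. An all-one column is attached to the incidence matrix of a connected graph, the result is written down $k+1$ times, and $k$ rows of weight one are appended. The minimal $k$-out trapping distance is then the vertex cover number plus one. Stopping sets are the case $k=0$ of the same computation, so no earlier hardness result on codes is used. A separate short argument extends the theorem to Tanner graphs with bounded degrees and no 4-cycles.**

## I. INTRODUCTION

When a low-density parity-check (LDPC) code is decoded iteratively, its error floor is governed by small sets of variable nodes from which the decoder cannot escape. Over the erasure channel these are the stopping sets [1], and over other channels they are the trapping sets [2]. Wang, Kulkarni, and Poor [3], [4] placed both in one family by counting the check nodes that meet the set exactly once. Their main complexity result [3, Theorem 1] says that finding the smallest set with a prescribed count $k$ is intractable. That theorem is the subject of this note. The search algorithms of [3] are not considered.

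The argument in [3] starts from the NP-completeness of the stopping distance, due to Krishnan and Shankar [5]. It then passes through two variants of that problem, an auxiliary trapping set problem, and a graph duplication analyzed by the max-flow min-cut theorem. For stopping sets alone, the shortest earlier proof known to us is that of McGregor and Milenkovic [6].

Here the case $k=0$ and the passage to general $k$ are handled together, by two observations:

1) A single variable node adjacent to every check turns the stopping condition into a covering condition.
2) If every row is repeated $k+1$ times, degree-one checks arise in batches of $k+1$, so a set allowed only $k$ of them can have no batch at all.

Section II fixes the notation. Section III reviews the earlier reductions and gives the complete proof. Section IV, on which that proof does not depend, treats a stricter notion of sparsity. Section V concludes.

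## II. PRELIMINARY & FORMULATION

### A. Code Representation

A code is given by a binary matrix $\mathbf H$ with $n$ columns. Columns are the variable nodes of the Tanner graph, and rows are its check nodes. We identify a row with the set of columns in which it has a one. As in [3], the rows need not be linearly independent. A family of matrices is *sparse* if the number of ones is $\mathcal O(n)$.

### B. Stopping Sets & Trapping Sets

For a set $S$ of columns, let $\mathrm{out}_{\mathbf H}(S)$ be the number of rows that contain exactly one element of $S$. These rows are the degree-one check nodes of the subgraph induced by $S$.

*Definition 1 ([3]):* The set $S$ is a *$k$-out trapping set* if $\mathrm{out}_{\mathbf H}(S)=k$, and a *stopping set* if $\mathrm{out}_{\mathbf H}(S)=0$. The *minimal $k$-out trapping distance* $d_{T,k}(\mathbf H)$ is the least size of a non-empty $k$-out trapping set, or $\infty$ if there is none.

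Given $\mathbf H$ and an integer $t$, the problem $k$-OTD$(\mathbf H,t)$ asks whether $d_{T,k}(\mathbf H)\le t$.

## III. NP-COMPLETENESS

### A. Existing Results

1) *Vertex Cover:* All graphs below are simple and have at least one edge. A vertex cover of $G=(V,E)$ is a subset of $V$ that meets every edge, and $\tau(G)$ is the least size of one. Deciding whether $\tau(G)\le s$, given $G$ and $s$, is NP-complete [7]. This is the only result on which Theorem 1 relies.

2) *Minimum Stopping Distance:* Krishnan and Shankar [5] reduce from vertex cover in connected graphs. They use a variable node for each edge, a chain of checks tying these nodes together, and $|E|+1$ chained copies of each vertex. McGregor and Milenkovic [6, Theorem 1] reduce from set cover using two hub nodes, a check joining the hubs, and one additional check for each set.

3) *Minimum Trapping Distance:* In [3], copies of the Tanner graph are linked by cliques of degree-two checks. This shows that it is hard to find a small set with *fewer than* $k$ degree-one checks. That problem is then solved by calling $k'$-OTD for all $k'<k$, a step which, as written, does not single out a prescribed value of $k'$. Our comparison is with this preprint. We have not examined the proofs in its journal version [4] or in the later study [8].

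Our matrix descends from [5] and [6]. The check attached to an edge and the use of connectedness come from [5]. A hub adjacent to every check comes from [6], and the vertex added in the proof of Theorem 1 plays a role similar to the second hub of [6]. Repeating a constraint to raise the cost of violating it is a standard device. What is new, to our knowledge, is that these ingredients alone settle every $k$, without chains, copies of variable nodes, or intermediate coding problems.

### B. Minimum $k$-out Trapping Distance

*Theorem 1:* For every fixed integer $k\ge0$, the problem $k$-OTD$(\mathbf H,t)$ is NP-complete. It remains so for sparse matrices, specifically those with at most $6(k+1)n$ ones.

Given $G=(V,E)$, let $\mathbf H_k(G)$ have one column for each vertex and one further column $z$. Its rows are

- $k+1$ copies of $\{z,u,v\}$ for each edge $uv\in E$, and
- $k$ copies of $\{z\}$.

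In terms of the $|E|\times|V|$ incidence matrix $\mathbf B$ of $G$,

$$
\mathbf H_k(G)=\begin{pmatrix}\mathbf 1&\mathbf B\\ \vdots&\vdots\\ \mathbf 1&\mathbf B\\ \mathbf 1_k&\mathbf 0\end{pmatrix},
$$

where the block $(\mathbf 1\ \ \mathbf B)$ occurs $k+1$ times. For $k=0$ the matrix is just $(\mathbf 1\ \ \mathbf B)$.

*Lemma 1:* If $G$ is connected, then $d_{T,k}(\mathbf H_k(G))=\tau(G)+1$.

*Proof:* Write $\mathbf H=\mathbf H_k(G)$. For $U\subseteq V$, let $e_i(U)$ be the number of edges with exactly $i$ ends in $U$. Reading off the rows gives

$$
\mathrm{out}_{\mathbf H}(U\cup\{z\})=(k+1)\,e_0(U)+k,\qquad
\mathrm{out}_{\mathbf H}(U)=(k+1)\,e_1(U).
$$

The first number equals $k$ exactly when $U$ is a vertex cover. The smallest $k$-out trapping set containing $z$ therefore has size $\tau(G)+1$.

The second number can equal $k$ only if $e_1(U)=0$. For non-empty $U$, connectedness then forces $U=V$. This set is no smaller than $\tau(G)+1$, because $V$ with any one vertex removed is a vertex cover. ∎

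It remains to make the input graph connected and sparse.

*Proof of Theorem 1:* The problem is in NP, since a set $S$ is checked by counting. For hardness, take a vertex cover instance $(G_0,s)$ with $G_0=(V_0,E_0)$. Add $|E_0|$ isolated vertices, and then one vertex $a$ adjacent to all the others. The resulting graph $G=(V,E)$ is connected and has $|E_0|+|V|-1\le2|V|$ edges.

Adding $a$ to a cover of $G_0$ gives a cover of $G$. Conversely, a cover of $G$ contains either $a$ together with a cover of $G_0$, or all of $V_0$, and $|V_0|\ge\tau(G_0)+1$. Hence $\tau(G)=\tau(G_0)+1$, and Lemma 1 gives

$$
\tau(G_0)\le s\iff d_{T,k}(\mathbf H_k(G))\le s+2 .
$$

The matrix is constructed in polynomial time. It has $n=|V|+1$ columns and $3(k+1)|E|+k\le6(k+1)n$ ones. ∎

*Remark:* For $k=0$ this reproves the NP-completeness of the stopping distance. The minimum in Lemma 1 is attained by a set containing $z$, so the variants in [3, Lemma 1], in which the stopping set must contain a given node or a given set of nodes, are NP-complete as well.

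## IV. FURTHER GENERALIZATIONS

The matrix $\mathbf H_k(G)$ is sparse in the sense of [3], but it has one heavy column and, for $k\ge1$, repeated rows. Neither feature is essential. To remove them we bring back the chain of [5], the additional checks of [6], and the cliques of [3]. We also use the fact that vertex cover is NP-complete for graphs of maximum degree at most three [9].

*Theorem 2:* For every fixed $k\ge0$, the problem $k$-OTD$(\mathbf H,t)$ is NP-complete for matrices with distinct rows, row weights at most $3$, column weights at most $k+5$, and no 4-cycle in the Tanner graph.

*Proof:* Let $G=(V,E)$ have maximum degree at most three.

*Splitting the hub.* Let $Z$ be a list of new columns: first $p_v$ for all $v\in V$, then $z_e$ for all $e\in E$, and then $q_v$ for all $v\in V$. Let $\mathbf A$ have columns $V\cup Z$ and the following rows:

- (a) each pair of consecutive elements of $Z$;
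- (b) $\{p_v,q_v,v\}$ for each $v\in V$;
- (c) $\{z_e,u,v\}$ for each edge $e=uv$.

By (a), a stopping set contains all of $Z$ or none of it. In the latter case it is empty, by (b). A set $Z\cup U$ with $U\subseteq V$ meets every row of type (a) or (b) at least twice. It meets every row of type (c) at least twice exactly when $U$ is a vertex cover. Thus the non-empty stopping sets of $\mathbf A$ are precisely the sets $Z\cup U$ with $U$ a vertex cover.

*Replacing the repeated rows.* Fix $z\in Z$. Let $\mathbf H$ have $k+2$ copies $w^0,\dots,w^{k+1}$ of each column $w$ of $\mathbf A$, and the following rows:

- $\{w^i:w\in R\}$ for each row $R$ of $\mathbf A$ and each $i$;
- the *links* $\{w^i,w^j\}$ for each $w$ and all $i<j$;
- the $k$ rows $\{z^1\},\dots,\{z^k\}$.

If a set contains exactly $r$ copies of some $w$, where $0<r<k+2$, then it meets $r(k+2-r)>k$ links exactly once. A $k$-out trapping set must therefore consist of all copies of the elements of some $S_0\subseteq V\cup Z$. For any set $S$ of this form,

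$$
\mathrm{out}_{\mathbf H}(S)=(k+2)\,\mathrm{out}_{\mathbf A}(S_0)+k\,|S_0\cap\{z\}| .
$$

Every non-empty stopping set of $\mathbf A$ contains $z$. For non-empty $S_0$, the right-hand side thus equals $k$ exactly when $S_0$ is a stopping set of $\mathbf A$. Consequently

$$
d_{T,k}(\mathbf H)=(k+2)\bigl(|Z|+\tau(G)\bigr),
$$

and $(G,s)\mapsto\bigl(\mathbf H,(k+2)(|Z|+s)\bigr)$ is a polynomial-time reduction.

*Checking the restrictions.* All rows have weight at most three. In $\mathbf A$, columns in $V$ have weight at most four and columns in $Z$ have weight at most three. Each copy gains $k+1$ links, and a copy of $z$ gains at most one further row. All column weights in $\mathbf H$ are therefore at most $k+5$.

No two rows of $\mathbf A$ share two columns, because $G$ is simple and $p_v,q_v$ are never consecutive in $Z$. The same holds in $\mathbf H$, since copied rows with different indices $i$ are disjoint, and a link is the only row containing both of its columns. Hence there is no 4-cycle, and the rows of weight at least two are distinct. The $k$ rows of weight one are distinct by construction. ∎

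## V. CONCLUSION & FUTURE RESEARCH

For every fixed $k$, the NP-completeness of the minimal $k$-out trapping distance follows from the identity $d_{T,k}(\mathbf H_k(G))=\tau(G)+1$, which is proved by counting two kinds of edges. The hardness persists under bounded degrees and in the absence of 4-cycles.

Our constructions do not control the rate of the code, and their Tanner graphs are irregular. For the minimum Hamming distance, hardness on regular Tanner graphs has recently been established [10]. It would be of interest to find an equally short reduction for $k$-out trapping sets in regular codes of a prescribed rate.
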